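\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Zeros of polynomial zeta functions]{The horizontal distribution of the zeros of polynomial zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z(s)=\sum_{n\ge1}P(n)Q(n)^{-s}$, where $P$ and $Q$ are polynomials. We prove that almost all nontrivial zeros of $Z(s)$ cluster about one vertical line. When $Q$ has rational coefficients and at least two distinct roots, we find the limiting law of their real parts on the scale $\log\log T/\log T$: it consists of exactly two atoms. For the zeta functions of the polygonal numbers, this proves L\"ugering's concentration hypothesis in all windows of length at least $T^{1/3}$, and shows that half of the zeros follow a second curve to the left of the line.
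\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

In \cite{Lug}, L\"ugering studied the zeta functions of the polygonal numbers,
\[
Z_k(s)=\sum_{n=1}^{\infty}\Big(\frac{(k-2)n^2-(k-4)n}{2}\Big)^{-s},\qquad k\ge3 .
\]
The squares give $Z_4(s)=\zeta(2s)$. For the other values of $k$ there is no Euler product, and the computed zeros are scattered. His computations led him to two hypotheses about the zeros whose ordinates lie in a window at large height \cite[Section 9]{Lug}. The first is that their mean real part tends to $\frac14$. The second is that the proportion lying outside any fixed neighbourhood of the line $\re(s)=\frac14$ tends to $0$.

For linear polynomials, that is, for the Hurwitz zeta function, results of this kind are due to Garunk\v{s}tis and Steuding \cite{GaSt}. They follow Levinson's treatment \cite{Lev} of the roots of $\zeta(s)=a$. That method bounds the distance from a typical zero to the line, but it does not say where a typical zero lies. The following consequence of our main theorems addresses both questions. Zeros are written $\beta+i\gamma$ and are always counted with multiplicity.

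\begin{corollary}\label{cor:poly}
Fix $k\ge3$, consider the zeros of $Z_k(s)$ with $\beta>-\frac12$, and let $T\to\infty$.
\begin{enumerate}
\item If $H\le T$ and $H\to\infty$, then the mean of $\beta$ over $T<\gamma\le T+H$ equals $\frac14+O(1/H+1/\log T)$.
\item If $T^{1/3}\le H\le T$ and $\varepsilon>0$, then the proportion of the zeros with $T<\gamma\le T+H$ that satisfy $|\beta-\frac14|>\varepsilon$ is $O(\log\log T/(\varepsilon\log T))$. If only $H\to\infty$ and $H\le T$, then for fixed $\varepsilon$ the proportion is $o(1)$ in the window $t<\gamma\le t+H$ for all $t\in[T,2T]$ outside a set of measure $o(T)$.
\item Let $k\ne4$, and fix $\varepsilon\in(0,\frac14)$. Each of the inequalities
\[
\Big|\beta-\frac14\Big|<\varepsilon\frac{\log\log T}{\log T},\qquad
\Big|\beta-\frac14+\frac{\log\log T}{2\log T}\Big|<\varepsilon\frac{\log\log T}{\log T}
\]
holds for a proportion $\frac12+o(1)$ of the zeros with $T<\gamma\le2T$.
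\end{enumerate}
\end{corollary}

Part (3) shows that the scale $\log\log T/\log T$ in part (2) cannot be reduced. It also shows that, when $k\neq4$, the analogue of the Riemann hypothesis fails for at least half of the zeros, asymptotically. Moreover, the mean in part (1) does not describe the bulk of the zeros. The leftward shift of the second family is balanced by a vanishing proportion of zeros lying much further to the right.

The closest earlier phenomenon known to us is Selberg's result \cite{Sel} on the roots of $\zeta(s)=a$ with $a\neq0$. Assuming the Riemann hypothesis, he found that half of them lie to the left of the critical line. They follow a half-Gaussian law on the smaller scale $\sqrt{\log\log T}/\log T$. In Corollary \ref{cor:poly}, the displacement is deterministic to leading order.

The same splitting occurs in spectral geometry. The positive eigenvalues of the Laplacian on the unit sphere $S^d$ are $n(n+d-1)$, and their multiplicities are the values of a polynomial of degree $d-1$. Let $\zeta_{S^d}(s)$ be the sum of their $(-s)$-th powers.

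\begin{corollary}\label{cor:sphere}
Let $d\ge2$. Parts (1)--(3) of Corollary \ref{cor:poly} hold for the zeros of $\zeta_{S^d}(s)$ with $\beta>\frac d2-1$, with the line $\re(s)=\frac d2-\frac14$ in place of $\re(s)=\frac14$.
\end{corollary}

We now pass to the general setting. Let $P,Q\in\R[x]$ have degrees $p\ge0$ and $m\ge1$ and leading coefficients $p_0$ and $q_0$. Suppose that $P(n)>0$ and $Q(n)>0$ for all integers $n\ge1$, and put
\[
Z(s)=\sum_{n=1}^{\infty}\frac{P(n)}{Q(n)^s},\qquad \sigma_0=\frac{2p+1}{2m}.
\]
The meromorphic continuation of such series goes back to Mellin and Mahler \cite{Mah}. We call a zero \emph{nontrivial} if $\beta>(p-1)/m$. By Lemma \ref{lem:left}, every vertical strip contains only finitely many other zeros. All sums over zeros are over nontrivial zeros. Define
\begin{equation}\label{eq:lambda}
\lambda_n=\Big(\frac{Q(n)}{q_0}\Big)^{1/m},\qquad b_n=\frac{P(n)}{p_0\lambda_n^{p}},\qquad \lambda_*=\min_n\lambda_n,\qquad b_*=\sum_{\lambda_n=\lambda_*}b_n .
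\end{equation}

\begin{theorem}\label{thm:window}
If $T$ is large and $1\le H\le T$, then
\begin{align*}
\sum_{T<\gamma\le T+H}1&=\frac{m}{2\pi}\int_T^{T+H}\log\frac{mt}{2\pi\lambda_*}\,dt+O(\log T),\\
\sum_{T<\gamma\le T+H}(\beta-\sigma_0)&=\frac{H}{2\pi}\log\frac{\sqrt{\lambda_*}}{b_*}+O(\log T+HT^{-1/3}).
\end{align*}
If also $H\ge T^{1/3}$, then
\[
\sum_{T<\gamma\le T+H}|\beta-\sigma_0|\le\frac{H}{2\pi}\log\log T+O(H).
\]
\end{theorem}

Write $Q(x)=q_0\prod_{j=1}^m(x+\alpha_j)$, and let $\alpha=(\alpha_1+\dots+\alpha_m)/m$. If $Q$ has at least two distinct roots, then by Newton's identities there is a least positive integer $\nu$ such that
\[
\sum_{j=1}^m(\alpha_j-\alpha)^{\nu}\ne0,
\]
and $2\le\nu\le m$. If the roots are also real, then $\nu=2$. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $Q$ has at least two distinct roots and that $\alpha$ is rational. Choose a nontrivial zero of $Z(s)$ uniformly at random among those with $T<\gamma\le2T$. As $T\to\infty$, the law of
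\[
m(\sigma_0-\beta)\frac{\log T}{\log\log T}
\]
converges weakly to
\begin{equation}\label{eq:mu}
\mu=\frac1\nu\,\delta_0+\Big(1-\frac1\nu\Big)\delta_{y_0},\qquad y_0=\frac{\nu}{2(\nu-1)},
\end{equation}
where $\delta_y$ is the unit mass at $y$. Moreover,
\begin{equation}\label{eq:first}
\sum_{T<\gamma\le2T}|\beta-\sigma_0|\sim\frac{T}{2\pi}\log\log T.
\end{equation}
\end{theorem}

\begin{remark}
Both theorems are unconditional, and $\alpha$ is rational whenever $Q$ has rational coefficients. We do not determine the limiting law for irrational $\alpha$. We also do not prove concentration in every individual window shorter than $T^{1/3}$, or either hypothesis in windows of bounded length.
\end{remark}

Theorem \ref{thm:window} follows from Littlewood's lemma as in \cite{GaSt,Lev}, once we have a substitute for the functional equation and a mean square estimate in short intervals.

The proof of Theorem \ref{thm:main} has two parts. In Section \ref{sec:upper}, we write $Z(s)$ as a Hurwitz zeta function plus a correction of effective length $T^{1/\nu}$. Selberg's central limit theorem shows that the first term is usually much smaller than its root mean square. This gives a piecewise linear upper bound for $\log|Z(s)|$ near most points of the line, with two corners.

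In Section \ref{sec:lower}, we show that this upper bound is attained. The main point is that partial sums of length below $T^{1/\nu}$ have an essentially diagonal fourth moment, so that they are large near most points. Diagonal fourth moments were found by Klurman, Shkredov, and Xu \cite{KSX} for exact multiplicative relations among polynomial values, and by Heap and Sahay \cite{HS} for Hurwitz zeta functions with suitable irrational parameters. Here we count approximate relations, up to the threshold $T^{1/\nu}$. We then pass from a large partial sum to a large value of the Dirichlet series by means of a Gaussian weight. Granville and Soundararajan \cite{GS} and Kerr, Klurman, and Thorner \cite[Section 3]{KKT} use this device to detect zeros near the edge of the critical strip. In Section \ref{sec:proofs}, the maximum principle turns the two corners into the two atoms of $\mu$.

Implied constants may depend on $P$, $Q$, and any parameter described as fixed. We write $x_+=\max\{x,0\}$ and $e(x)=e^{2\pi ix}$.

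\section{Counting the zeros}\label{sec:count}

\subsection{Notation}
With $\lambda_n$ and $b_n$ as in \eqref{eq:lambda}, put
\begin{equation}\label{eq:F}
F(w)=\sum_{n=1}^{\infty}b_n\lambda_n^{-w},\qquad\text{so that}\qquad Z(s)=p_0q_0^{-s}F(ms-p).
\end{equation}
The line $\re(s)=\sigma_0$ becomes $\re(w)=\frac12$. We write $w=\sigma+it$. From now on, $\rho=\beta+i\gamma$ denotes a zero of $F$ with $\beta>-1$, unless we say otherwise.

For large $n$ we have
\begin{equation}\label{eq:expand}
\log\lambda_n=\log(n+\alpha)+\Psi\Big(\frac1{n+\alpha}\Big),\qquad b_n=B\Big(\frac1{n+\alpha}\Big),
\end{equation}
where $\Psi(z)=\frac1m\sum_j\log(1+(\alpha_j-\alpha)z)$ and $B(z)$ are holomorphic near $0$, and $B(0)=1$. We have $\Psi(z)=O(|z|^2)$, and $\Psi$ vanishes to order exactly $\nu$ when $\nu$ is defined. Fix $n_0$ so large that $n_0+\alpha\geq1$, that \eqref{eq:expand} holds for $n\ge n_0$, and that for real $x\ge n_0$ the first three derivatives of $\log\lambda_x$ have the same signs and orders of magnitude as those of $\log x$. Let $a\in(0,1]$ satisfy $a\equiv\alpha\pmod 1$, and let $\zeta(w,a)$ be the Hurwitz zeta function.

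The numbers $\log\lambda_n$ with $n_0\le n\le T$ are spaced $\gg1/T$ apart. The Montgomery--Vaughan mean value theorem \cite{MV} therefore gives
\begin{equation}\label{eq:MV}
\int_{T/2}^{3T}\Big|\sum_{n\le T}c_n\lambda_n^{-it}\Big|^2dt\ll T\sum_{n\le T}|c_n|^2
\end{equation}
for all complex $c_n$. The same holds with $n+\alpha$ in place of $\lambda_n$ for sums over $n_0\le n\le T$.

Finally, fix an even Schwartz function $K\ge0$ such that $K\ge1$ on $[-1,1]$ and $\widehat K(\xi)=\int K(x)e^{-ix\xi}dx$ is supported in $[-1,1]$.

\subsection{Preliminary estimates}
The first lemma replaces the functional equation.

\begin{lemma}\label{lem:left}
The function $F$ is meromorphic on $\C$, its poles are real, and it has polynomial growth in vertical strips. Fix $A\ge1$. If $-A\le\sigma\le-1$ and $t\ge2$, then
\begin{equation}\label{eq:left}
F(w)=\Big(\frac t{2\pi}\Big)^{\frac12-w}e^{i(t+\frac\pi4)}\big(\omega(w)+O(t^{-1/3})\big),\qquad \omega(w)=\sum_{j=1}^{\infty}\frac{e(-ja)}{j^{1-w}}.
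\end{equation}
Here $|e(a)\omega(w)-1|\le\zeta(2)-1<\frac23$, so $F$ has only finitely many zeros with $-A\le\sigma\le-1$.
\end{lemma}

\begin{proof}
Write $B(z)e^{-w\Psi(z)}=\sum_{j\ge0}c_j(w)z^j$. The $c_j$ are polynomials, and $c_0=1$. Let $M=C(1+|w|)^{1/2}$ with $C$ a large constant. Cauchy's estimate on $|z|=1/M$ gives $c_j(w)\ll M^j$, uniformly in $j$. If $N\ge n_0$ is an integer with $N+\alpha\ge2M$, then for $\sigma>1$ we have
\[
F(w)=\sum_{n<N}b_n\lambda_n^{-w}+\sum_{j\ge0}c_j(w)\zeta(w+j,N+\alpha).
\]
When $\sigma+j\ge\frac54$, we have $\zeta(w+j,N+\alpha)\ll(N+\alpha)^{1-\sigma-j}$, so these terms contribute $O(N^{1-\sigma})$ in total. This proves the continuation. Taking $N\asymp t^{1/2}$ proves the polynomial growth.

Now let $-A\le\sigma\le-1$ and $N\asymp t^{1/2}$. In the finitely many terms with $\sigma+j<\frac54$, we replace $\zeta(w+j,N+\alpha)$ by $\zeta(w+j,a)$ and estimate the difference trivially. This gives
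\[
F(w)=\sum_{0\le j<\frac54-\sigma}c_j(w)\zeta(w+j,a)+O(t^{\frac58-\frac\sigma2}\log t).
\]
The convexity bound states that $\zeta(x+it,a)\ll_\varepsilon t^{\varepsilon}\max\{t^{1/2-x},t^{(1-x)/2},1\}$. Hence each term with $j\ge1$ is $O_\varepsilon(t^{\varepsilon}(t^{-\sigma}+t^{5/8-\sigma/2}))$. Since $\sigma\le-1$, we obtain
\[
F(w)=\zeta(w,a)+O(t^{\frac12-\sigma-\frac13}).
\]
Hurwitz's formula \cite[Section 2.17]{Tit} and Stirling's formula now give \eqref{eq:left}.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $D(w)=\sum_{n\le T}b_n\lambda_n^{-w}$. If $\frac13\le\sigma\le1$ and $T/2\le t\le3T$, then
\[
F(w)=D(w)+O(1)=\sum_{n_0\le n\le T}\lambda_n^{-w}+O(1),\qquad \zeta(w,a)=\sum_{n_0\le n\le T}(n+\alpha)^{-w}+O(1).
\]
\end{lemma}

\begin{proof}
The Hardy--Littlewood approximation to the Hurwitz zeta function \cite[Chapter III, Section 2]{KV} gives $\zeta(w,\lfloor T\rfloor+1+\alpha)\ll T^{-\sigma}$, because $3<\pi$. This proves the last formula. By \eqref{eq:expand},
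\[
\sum_{n>T}|b_n\lambda_n^{-w}-(n+\alpha)^{-w}|\ll\sum_{n>T}n^{-\sigma}\Big(\frac1n+\frac T{n^2}\Big)\ll1,
\]
which proves the first. The second follows since $b_n=1+O(1/n)$.
\end{proof}

\subsection{Littlewood's lemma}

\begin{lemma}\label{lem:littlewood}
Let $1\le H\le T$ and $-1\le\sigma\le1$. With all sums taken over $T<\gamma\le T+H$, we have
\begin{align}
2\pi\sum1&=\int_T^{T+H}\log\frac{t}{2\pi\lambda_*}\,dt+O(\log T),\label{eq:N}\\
2\pi\sum(\beta-\sigma)_+&=\int_T^{T+H}\log|F(\sigma+it)|\,dt+H\log\frac{\lambda_*^{\sigma}}{b_*}+O(\log T),\label{eq:Lit}\\
2\pi\sum(\beta-\tfrac12)&=H\log\frac{\sqrt{\lambda_*}}{b_*}+O(\log T+HT^{-1/3}).\label{eq:mean}
\end{align}
\end{lemma}

\begin{proof}
Put $F_*(w)=b_*^{-1}\lambda_*^wF(w)$, and choose $\sigma_1\ge2$ with $F_*(\sigma_1)\le\frac32$. Then $|F_*(w)-1|\le\frac12$ for $\re(w)\ge\sigma_1$. Also, $\log F_*(\sigma_1+it)$ is an absolutely convergent exponential series whose frequencies are bounded away from $0$, so its integral over any interval is $O(1)$.

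Since $F$ has polynomial growth, the usual application of Jensen's formula \cite[Section 9.4]{Tit} shows that $\arg F_*$ varies by $O(\log T)$ along the horizontal sides of $[-1,\sigma_1]\times[T,T+H]$. We may assume that these sides contain no zero. The argument principle and \eqref{eq:left} give \eqref{eq:N}, and Littlewood's lemma \cite[Section 9.9]{Tit} gives \eqref{eq:Lit}.

The integral of $\log|\omega(-1+it)|$ over any interval is $O(1)$, for the same reason as above. Hence \eqref{eq:left} gives
\[
\int_T^{T+H}\log|F(-1+it)|\,dt=\frac32\int_T^{T+H}\log\frac t{2\pi}\,dt+O(1+HT^{-1/3}).
\]
To obtain \eqref{eq:mean}, take $\sigma=-1$ in \eqref{eq:Lit} and subtract $\frac32$ times \eqref{eq:N}.
\end{proof}

\subsection{The mean square in short intervals}

\begin{proposition}\label{prop:short}
If $T^{1/3}\le H\le T$, then
\begin{equation}\label{eq:ms}
\int_T^{T+H}|F(\tfrac12+it)|^2dt\ll H\log T,
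\end{equation}
and
\begin{equation}\label{eq:abs}
\sum_{T<\gamma\le T+H}|\beta-\tfrac12|\le\frac H{2\pi}\log\log T+O(H).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:approx}, insert the majorant $K((t-T)/H)$, and expand the square. The diagonal contributes $O(H\log T)$. It remains to prove that
\begin{equation}\label{eq:off}
\sum_{r\ge1}\Big|\sum_{n_0\le n\le T-r}\frac{\widehat K(H\log(\lambda_{n+r}/\lambda_n))}{\sqrt{\lambda_n\lambda_{n+r}}}\,e(f_r(n))\Big|\ll\log T,
\end{equation}
where $f_r(x)=\frac{T}{2\pi}\log(\lambda_{x+r}/\lambda_x)$.

Restrict $n$ to $[M,2M)$ with $M\le T$. The support of $\widehat K$ forces $r\ll M/H$. The weight multiplying $e(f_r(n))$ has supremum and total variation $O(1/M)$. Moreover $|f_r'|\asymp Tr/M^2$ and $|f_r''|\asymp Tr/M^3$. If $|f_r'|\le\frac12$ throughout, we use the Kusmin--Landau inequality. Otherwise $Tr\gg M^2$, and we use van der Corput's second derivative estimate (see \cite[Section 8.3]{IK} for both). In either case, the sum of $e(f_r(n))$ over any subinterval is
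\[
\ll(Tr/M)^{1/2}+M^2/(Tr).
\]
By partial summation, this range of $n$ contributes $O(T^{1/2}H^{-3/2}+(M/T)\log T)$ to \eqref{eq:off}. Summing over dyadic $M$ proves \eqref{eq:off}, and hence \eqref{eq:ms}.

By \eqref{eq:Lit}, \eqref{eq:ms}, and the concavity of the logarithm,
\[
2\pi\sum_{T<\gamma\le T+H}(\beta-\tfrac12)_+\le\frac H2\log\log T+O(H).
\]
Since $|x|=2x_+-x$, the bound \eqref{eq:abs} follows from \eqref{eq:mean}.
\end{proof}

\section{Upper bounds near the critical line}\label{sec:upper}

In this section and the next, we assume the hypotheses of Theorem \ref{thm:main}. Put $\LL=\log T$ and $\ell=\log\log T$. We say that a statement holds for \emph{most $t$} if it holds for all $t\in[T,2T]$ outside a set of measure $o(T)$. For $z=y+iv$, define
\[
u_t(z)=\frac1\ell\log\Big|F\Big(\frac12+it-\frac{z\ell}{\LL}\Big)\Big|,\qquad
\Phi(y)=\max\Big\{\frac12,\ \frac12+\frac y\nu,\ y\Big\}.
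\]
For large $T$ and $t\in[T,2T]$, the function $u_t$ is subharmonic on any fixed disc. The function $\Phi$ has corners at $0$ and at $y_0\in(\frac12,1]$, and its second derivative is the measure $\mu$ of \eqref{eq:mu}. We will show that $u_t(z)$ is close to $\Phi(\re z)$ for most $t$.

\begin{lemma}\label{lem:selberg}
Fix a primitive Dirichlet character $\chi$, possibly trivial. Uniformly for $0<\eta\le\frac14$,
\[
\int_{T/2}^{3T}\log^+|L(\tfrac12+\eta+it,\chi)|\,dt=o(T\ell).
\]
\end{lemma}

\begin{proof}
Selberg's central limit theorem \cite{Sel} (see also \cite{HW}) states that $\log|L(\frac12+it,\chi)|/\sqrt{\ell/2}$ tends in law to a standard Gaussian when $t$ is uniform in $[T,2T]$. Apply this to $\chi$ and $\overline\chi$ on dyadic intervals. For fixed $\varepsilon>0$, the set of $|t|\le4T$ with $|L(\frac12+it,\chi)|>\LL^{\varepsilon}$ then has measure $o(T)$. On this set we use $\log^+x\le\ell+x^2/\LL^2$ and the classical mean square bound $O(T\LL)$. It follows that
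\begin{equation}\label{eq:online}
\int_{-4T}^{4T}\log^+|L(\tfrac12+it,\chi)|\,dt=o(T\ell).
\end{equation}

The function $(w-1)L(w,\chi)/w$ is holomorphic and of polynomial growth in $\re(w)\ge\frac12$. Its logarithmic modulus is therefore at most the Poisson integral of its boundary values. Hence, for $T/2\le t\le3T$,
\[
\log^+|L(\tfrac12+\eta+it,\chi)|\le\frac1\pi\int_{\R}\frac{\eta\,\log^+|L(\frac12+ix,\chi)|}{\eta^2+(t-x)^2}\,dx+O(1).
\]
Integrate over $t$. The range $|x|\le4T$ is handled by \eqref{eq:online}, and the range $|x|>4T$ contributes $O(\LL)$.
\end{proof}

\begin{lemma}\label{lem:upper}
Fix $R\ge1$. Uniformly for real $y$ with $|y|\le R$,
\[
\int_{T/2}^{3T}(u_t(y)-\Phi(y))_+\,dt=o(T).
\]
\end{lemma}

\begin{proof}
Let $\sigma=\frac12-y\ell/\LL$, so that $T^{1/2-\sigma}=\LL^y$. Write $\|g\|^2=T^{-1}\int_{T/2}^{3T}|g(\sigma+it)|^2dt$ and $E(w)=F(w)-\zeta(w,a)$. By Lemma \ref{lem:approx},
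\[
E(w)=\sum_{n_0\le n\le T}\big(\lambda_n^{-w}-(n+\alpha)^{-w}\big)+O(1).
\]
Put $X=T^{1/\nu}$. By \eqref{eq:MV}, the part with $n\le X$ has norm $O(\LL^{1/2+y_+/\nu})$. For $n>X$, put $\psi_n=\Psi(1/(n+\alpha))\ll n^{-\nu}$ and expand
\[
\lambda_n^{-w}-(n+\alpha)^{-w}=\sum_{j\ge1}\frac{(-w)^j}{j!}\,\psi_n^j(n+\alpha)^{-w}.
\]
By Minkowski's inequality and \eqref{eq:MV}, there is a constant $C$ such that the part with $n>X$ has norm
\[
\ll\sum_{j\ge1}\frac{(CT)^j}{j!}\Big(\sum_{n>X}n^{-2\sigma-2\nu j}\Big)^{1/2}\ll X^{\frac12-\sigma}=\LL^{y/\nu}.
\]
Thus $\|E\|\ll\LL^{\Phi(y)}$. Since $\log^+x\le x^2$, the function $(\log|E|-\Phi(y)\ell)_+$ has mean $O(1)$.

It remains to show that $(\log|\zeta(w,a)|-\Phi(y)\ell)_+$ has mean $o(\ell)$. If $y\le0$, then $\|\zeta(\cdot,a)\|\ll\LL^{1/2}$ by Lemma \ref{lem:approx} and \eqref{eq:MV}, which suffices. Suppose that $y>0$. Since $a$ is rational, $\zeta(w,a)$ is a linear combination of finitely many primitive Dirichlet $L$-functions, with coefficients that are bounded for $0\le\sigma\le1$. Their functional equations give
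\[
|\zeta(\sigma+it,a)|\ll\LL^{y}\sum_{\chi}|L(1-\sigma+it,\chi)|.
\]
Since $y\le\Phi(y)$, Lemma \ref{lem:selberg} completes the proof.
\end{proof}

\begin{proposition}\label{prop:upper}
Fix $R\ge1$ and $\varepsilon\in(0,1)$. For most $t$, we have
\[
u_t(z)\le\Phi(\re z)+\varepsilon\quad\text{for all }|z|\le R,\qquad\text{and}\qquad u_t(2)\ge\Phi(2)-\varepsilon.
\]
\end{proposition}

\begin{proof}
We have $u_t(y+iv)=u_{t-v\ell/\LL}(y)$. By Lemma \ref{lem:upper}, the area integral of $(u_t(z)-\Phi(\re z))_+$ over $|z|\le R+1$ has mean $o(1)$ over $t\in[T,2T]$. It is therefore at most $\pi(\varepsilon/2)^3$ for most $t$. The first claim follows from the sub-mean value inequality on discs of radius $\varepsilon/2$, because $\Phi$ is $1$-Lipschitz.

For the second claim, note that $\Phi(2)=2$. By Lemma \ref{lem:littlewood},
\[
\ell\int_T^{2T}u_t(2)\,dt\ge2\pi\sum_{T<\gamma\le2T}\Big(\beta-\frac12+\frac{2\ell}{\LL}\Big)-O(T)=2T\ell-O(T).
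\]
Together with Lemma \ref{lem:upper}, this gives $\int_T^{2T}|u_t(2)-2|\,dt=o(T)$.
\end{proof}

\section{Large partial sums}\label{sec:lower}

Proposition \ref{prop:upper} shows that the upper bound is nearly attained at a point to the right of $y_0$. We now find such points for the other two linear pieces of $\Phi$.

\begin{proposition}\label{prop:lower}
Fix $\varepsilon>0$ and $y\in\{-\frac14,\frac14\}$. For most $t$, we have
\[
\max_{|v|\le2}u_t(y+iv)\ge\Phi(y)-\varepsilon.
\]
\end{proposition}

\subsection{Approximate multiplicative relations}
Fix $\theta\in(0,1/\nu)$, and put
\[
N=T^{\theta},\qquad I=\{n\colon|\log\lambda_n-\theta\LL|\le\LL\ell^{-1/4}\}.
\]
Every $n\in I$ has size $NT^{o(1)}$. We need a standard count of points on a modular hyperbola.

\begin{lemma}\label{lem:hyperbola}
Let $M\ge1$ and $r\ne0$ be integers, and let $J_1,J_2$ be intervals of length at most $Y$, where $1\le Y<M/|r|$. For every $\varepsilon>0$, the number of integer pairs $(x_1,x_2)\in J_1\times J_2$ with $x_1x_2\equiv r\pmod M$ is
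\[
\ll_{\varepsilon}|r|^2M^{\varepsilon}\big(Y^2/M+M^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The number $g=\gcd(x_1,M)$ divides $r$. Fix $g$, and write $x_1=gx$, $M=gM'$, and $r=gr'$. Then $\gcd(x,M')=1$ and $x_2\equiv r'\overline x\pmod{M'}$. Both $x$ and $x_2$ lie in intervals of length less than $M'$. Expand the indicators of these intervals in additive characters modulo $M'$. The zero frequency contributes $O(Y^2/M')$. The other frequencies contribute
\[
\ll\sum_{\substack{|h|,|k|\le M'/2\\(h,k)\ne(0,0)}}\frac{|\mathrm{Kl}(h,kr';M')|}{(1+|h|)(1+|k|)}\ll_{\varepsilon}|r|^{1/2}M^{1/2+\varepsilon}.
\]
Here we used Weil's bound $|\mathrm{Kl}(h,k;c)|\le\tau(c)\gcd(h,k,c)^{1/2}c^{1/2}$ for Kloosterman sums \cite[Corollary 11.12]{IK}. Now sum over $g$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $c=\frac15\min\{\theta,1-\nu\theta\}$. The number of $(n_1,n_2,n_3,n_4)\in I^4$ with $\{n_1,n_2\}\ne\{n_3,n_4\}$ and
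\[
\Big|\log\frac{\lambda_{n_1}\lambda_{n_2}}{\lambda_{n_3}\lambda_{n_4}}\Big|\le\frac1T
\]
is at most $N^2T^{-c+o(1)}$.
\end{lemma}

\begin{proof}
Let $q$ be the denominator of $\alpha$. The numbers $U_j=q(n_j+\alpha)$ are positive integers of size $NT^{o(1)}$. By \eqref{eq:expand}, there is a real constant $\kappa\ne0$ such that
\begin{equation}\label{eq:rel}
\log\frac{U_1U_2}{U_3U_4}+\kappa(U_1^{-\nu}+U_2^{-\nu}-U_3^{-\nu}-U_4^{-\nu})\ll\frac1T+\frac{T^{o(1)}}{N^{\nu+1}}.
\end{equation}
Put $r=U_1U_2-U_3U_4$. Since $N^\nu\le T$, we obtain $|r|\le N^{2-\nu}T^{o(1)}$. Thus $r=0$ if $\nu\ge3$, and $|r|\le T^{o(1)}$ if $\nu=2$.

Put $x_1=U_1/U_3$ and $x_2=U_2/U_3$. Since $U_4/U_3=x_1x_2-r/U_3^2$, the left side of \eqref{eq:rel} equals
\[
\frac r{U_1U_2}-\kappa U_3^{-\nu}(1-x_1^{-\nu})(1-x_2^{-\nu})+O(N^{-\nu-2}T^{o(1)}).
\]
Multiply by $(U_1U_2)^{\nu/2}$, and recall that $\nu=2$ or $r=0$. With $h(x)=x^{\nu/2}-x^{-\nu/2}$, we arrive at
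\begin{equation}\label{eq:hh}
\kappa\,h(x_1)h(x_2)=r+O(T^{-2c}).
\end{equation}

Suppose first that $r=0$. Since $|h(x)|\ge\nu|\log x|$, we may assume by symmetry that $\log x_1\ll T^{-c}$. Hence $k=U_1-U_3$ satisfies $|k|\le NT^{-c+o(1)}$. We have $k\ne0$, since otherwise $n_1=n_3$ and $n_2=n_4$. Given $k$ and $U_3$, the integer $U_2$ is a multiple of $U_3/\gcd(U_3,k)$, and it determines $U_4$. The number of solutions is therefore at most
\[
T^{o(1)}\sum_{k}\sum_{U_3}\gcd(U_3,k)\le NT^{o(1)}\sum_k\tau(|k|)\le N^2T^{-c+o(1)}.
\]

Suppose now that $r\ne0$, so that $\nu=2$. In the relevant range, we have $|h|\le T^{o(1)}$ and $1\le h'\le T^{o(1)}$. By \eqref{eq:hh}, every solution satisfies $|h(x_1)|\ge T^{-o(1)}$. Fix $r$ and $U_3$, and cover the range of $U_1$ by $T^{c+o(1)}$ intervals of length $NT^{-c}$. If two solutions have $U_1$ in the same interval, then their values of $h(x_1)$ differ by at most $T^{-c+o(1)}$. By \eqref{eq:hh}, so do their values of $h(x_2)$. Hence $U_2$ is confined to an interval of length $NT^{-c+o(1)}$.

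Since $U_1U_2\equiv r\pmod{U_3}$, Lemma \ref{lem:hyperbola} shows that each such box contains at most
\[
T^{o(1)}(NT^{-2c}+N^{1/2})\le NT^{-2c+o(1)}
\]
solutions. Summing over the boxes, over $U_3$, and over $r$ gives $N^2T^{-c+o(1)}$.
\end{proof}

\subsection{A smoothed partial sum}
Fix $\delta\in(0,1)$, and define
\[
\Delta=\frac{\delta\LL}{\sqrt\ell},\qquad c_n=\frac{b_n}{\sqrt{\lambda_n}}\exp\Big(-\frac{(\log\lambda_n-\theta\LL)^2}{2\Delta^2}\Big),\qquad S(t)=\sum_{n\le T}c_n\lambda_n^{-it}.
\]

\begin{lemma}\label{lem:large}
For most $t$, we have $\max_{0\le x\le\ell/\LL}|S(t+x)|\gg\Delta^{1/2}$.
\end{lemma}

\begin{proof}
Let $S_0$ be the part of $S$ with $n\in I$. Since $\LL\ell^{-1/4}/\Delta\to\infty$, we have
\[
V:=\sum_{n\in I}c_n^2\sim\sqrt\pi\,\Delta,\qquad \sum_{n\le T,\ n\notin I}c_n^2=o(V).
\]
Consider
\[
Y(t)=\frac{\LL}{\ell}\int_0^{\ell/\LL}|S_0(t+x)|^2dx
=V+\sum_{\substack{n_1,n_3\in I\\n_1\ne n_3}}c_{n_1}c_{n_3}\,W\Big(\log\frac{\lambda_{n_1}}{\lambda_{n_3}}\Big)\Big(\frac{\lambda_{n_1}}{\lambda_{n_3}}\Big)^{-it},
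\]
where $W(\xi)=(\LL/\ell)\int_0^{\ell/\LL}e^{-i\xi x}dx$ satisfies $|W(\xi)|\le\min\{1,2\LL/(\ell|\xi|)\}$.

We bound $T^{-1}\int_T^{2T}|Y(t)-V|^2dt$ by inserting $K((t-T)/T)$ and expanding the square. The surviving terms are indexed by quadruples in $I^4$ with $n_1\ne n_3$, $n_2\ne n_4$, and $|\log(\lambda_{n_1}\lambda_{n_2}/(\lambda_{n_3}\lambda_{n_4}))|\le1/T$. Since $c_n\ll n^{-1/2}$, Lemma \ref{lem:energy} shows that those with $\{n_1,n_2\}\ne\{n_3,n_4\}$ contribute $T^{-c+o(1)}$. The remaining terms have $n_1=n_4$ and $n_2=n_3$. They contribute
\[
\ll\sum_{n_1,n_3\in I}c_{n_1}^2c_{n_3}^2\Big|W\Big(\log\frac{\lambda_{n_1}}{\lambda_{n_3}}\Big)\Big|^2\ll V\frac{\LL}{\ell}=o(V^2),
\]
because the sum of $c_n^2$ over the $n$ with $\log\lambda_n$ in any unit interval is $O(1)$. By Chebyshev's inequality, $Y(t)\ge V/2$ for most $t$.

By \eqref{eq:MV} and Markov's inequality, the mean of $|S-S_0|^2$ over $[t,t+\ell/\LL]$ is at most $V/8$ for most $t$. The triangle inequality in $L^2$ now shows that the mean of $|S|^2$ over this interval is at least $V/8$ for most $t$.
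\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
Fix $\delta>0$ with $\delta^2<\min\{\varepsilon,1/\nu\}$. Take $\theta=\delta^2$ if $y=-\frac14$, and take $\theta=1/\nu-\delta^2$ if $y=\frac14$. In both cases,
\begin{equation}\label{eq:exponent}
\frac12+\theta y-\frac{\delta^2y^2}2=\Phi(y)-\frac{9\delta^2}{32}.
\end{equation}

For all real $x$ and $\xi$, we have
\[
\exp\Big(-\frac{x^2}{2\Delta^2}\Big)=\frac{\Delta}{\sqrt{2\pi}}\int_{\R}\exp\Big(\frac{\Delta^2(\xi+i\tau)^2}2-(\xi+i\tau)x\Big)d\tau.
\]
Apply this with $x=\log\lambda_n-\theta\LL$, and substitute $\xi+i\tau=-z\ell/\LL$, where $z=y+iv$. With $D$ as in Lemma \ref{lem:approx}, we obtain
\[
S(t)=\delta\sqrt{\frac{\ell}{2\pi}}\int_{\R}D\Big(\frac12+it-\frac{z\ell}{\LL}\Big)\LL^{-\theta z+\delta^2z^2/2}\,dv.
\]
Replacing $t$ by a point of $[t,t+\ell/\LL]$ shifts $v$ by at most $1$. Since $\Delta=\LL^{1-o(1)}$ and $\frac9{32}<\frac13$, Lemma \ref{lem:large} and \eqref{eq:exponent} show that for most $t$,
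\begin{equation}\label{eq:gauss}
\LL^{\Phi(y)-\delta^2/3}\le\int_{\R}\Big|D\Big(\frac12+it-\frac{z\ell}{\LL}\Big)\Big|\,\LL^{-\delta^2(|v|-1)_+^2/2}\,dv.
\end{equation}

Put $R=1+2/\delta$. The range $|v|>\LL/\ell$ contributes $o(1)$ to \eqref{eq:gauss}, by the trivial bound $D\ll T$. For each $v$ with $|v|\le\LL/\ell$, the mean of $|D|$ over $t\in[T,2T]$ is $O(\LL^{3/4})$ by \eqref{eq:MV}. Hence the contribution of $R<|v|\le\LL/\ell$ has mean $O(\LL^{3/4-2})$, and it is at most $1$ for most $t$. By Lemma \ref{lem:approx} and Proposition \ref{prop:upper}, the range $2<|v|\le R$ contributes
\[
\ll\LL^{\Phi(y)+\delta^2/12-\delta^2/2}=o(\LL^{\Phi(y)-\delta^2/3})
\]
for most $t$.

Since $\Phi(y)-\delta^2/3>0$, it follows that for most $t$ there exists $v\in[-2,2]$ with
\[
\Big|D\Big(\frac12+it-\frac{z\ell}{\LL}\Big)\Big|\gg\LL^{\Phi(y)-\delta^2/3}.
\]
The same bound holds for $F$ by Lemma \ref{lem:approx}. Since $\delta^2<\varepsilon$, the proposition follows. \qed

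\section{Proofs of the main results}\label{sec:proofs}

We use the following compactness theorem \cite[Theorem 4.1.9]{Hor}. Let $(u_j)$ be a sequence of subharmonic functions on a connected open set. Suppose that it is locally uniformly bounded above and does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $u$, and along this subsequence $\limsup_j\sup_Eu_j\le\sup_Eu$ for every compact set $E$.

\begin{lemma}\label{lem:limit}
Assume the hypotheses of Theorem \ref{thm:main}. Fix $R\ge1$ and $\varepsilon>0$. For most $t$,
\[
\iint_{|y+iv|\le R}|u_t(y+iv)-\Phi(y)|\,dy\,dv\le\varepsilon.
\]
\end{lemma}

\begin{proof}
Suppose not. Then for arbitrarily large $T$, the inequality fails on a subset of $[T,2T]$ of measure $\gg T$. By Propositions \ref{prop:upper} and \ref{prop:lower}, for each $j\ge1$ we can choose $T_j$ and $t_j\in[T_j,2T_j]$ such that the corresponding function $u_j$ violates the inequality, is subharmonic on $|z|<j$, and satisfies
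\[
u_j(z)\le\Phi(\re z)+\frac1j\quad(|z|\le j),\qquad
\max_{|v|\le2}u_j(y+iv)\ge\Phi(y)-\frac1j\quad\big(y\in\{-\tfrac14,\tfrac14,2\}\big).
\]
By the compactness theorem and a diagonal argument, a subsequence converges in $L^1_{\mathrm{loc}}(\C)$ to a subharmonic function $u$. We have $u(z)\le\Phi(\re z)$ almost everywhere, and hence everywhere by the sub-mean value inequality.

Since $u$ is upper semicontinuous, the last assertion of the compactness theorem shows that $u(z)=\Phi(\re z)$ at some point of each of the lines $\re z=-\frac14,\frac14,2$. These lines lie in the domains
\[
\re z<0,\qquad 0<\re z<y_0,\qquad \re z>y_0,
\]
respectively, and $\Phi(\re z)$ is harmonic on each domain. By the maximum principle, $u(z)=\Phi(\re z)$ on all three. So the subsequence converges to $\Phi(\re z)$ in $L^1_{\mathrm{loc}}(\C)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
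By \eqref{eq:F}, the map $s\mapsto ms-p$ sends the nontrivial zeros of $Z$ to the zeros of $F$ with real part greater than $-1$. It multiplies ordinates, and distances from the central line, by $m$. Apply \eqref{eq:N}, \eqref{eq:mean}, and \eqref{eq:abs} with $(mT,mH)$ in place of $(T,H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a zero $\rho$ of $F$, put $y_\rho=(\frac12-\beta)\LL/\ell$. Let $\mu_T$ be the law of $y_\rho$ over the zeros with $T<\gamma\le2T$. By \eqref{eq:N}, there are $(1+o(1))T\LL/(2\pi)$ such zeros.

The distributional Laplacian of $u_t$ has mass $2\pi/\ell$ at each point $y_\rho+i(t-\gamma)\LL/\ell$. The Laplacian of $\Phi(\re z)$ is $d\mu(y)\,dv$. Let $f,g\in C_c^\infty(\R)$ be nonnegative, with $\int g=1$. Testing against $f(y)g(v)$ and applying Lemma \ref{lem:limit}, we find that for fixed $\varepsilon>0$ and most $t$,
\[
\frac{2\pi}{\ell}\sum_\rho f(y_\rho)\,g\Big(\frac{(t-\gamma)\LL}{\ell}\Big)\ge\int f\,d\mu-\varepsilon.
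\]
The left side is nonnegative for all $t$. Integrating over $[T,2T]$ therefore gives
\[
\frac{2\pi}{T\LL}\sum_{T-1<\gamma\le2T+1}f(y_\rho)\ge\int f\,d\mu-\varepsilon-o(1).
\]
By \eqref{eq:N}, only $O(\LL)$ of these zeros lie outside $T<\gamma\le2T$. Hence $\liminf\int f\,d\mu_T\ge\int f\,d\mu$ for every nonnegative $f\in C_c^\infty(\R)$. Since $\mu_T$ and $\mu$ are probability measures, $\mu_T$ converges weakly to $\mu$.

Weak convergence implies that $\liminf\int y_+\,d\mu_T\ge(1-1/\nu)y_0=\frac12$. Together with \eqref{eq:mean}, this gives
\[
\sum_{T<\gamma\le2T}|\beta-\tfrac12|=2\sum_{T<\gamma\le2T}(\tfrac12-\beta)_++O(T)\ge(1-o(1))\frac{T\ell}{2\pi}.
\]
The matching upper bound is \eqref{eq:abs}. Both assertions of the theorem follow on replacing $T$ by $mT$ and returning to the variable $s$ through \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Here $\beta+i\gamma$ denotes a zero of $Z_k$. We have $p=0$, $m=2$, and $\sigma_0=\frac14$. If $H\to\infty$ and $H\le T$, then by Theorem \ref{thm:window} a window of length $H$ at height comparable to $T$ contains $\asymp H\log T$ zeros. Part (1) and the first assertion of part (2) follow from the other two formulas of that theorem. The theorem also gives
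\[
\int_T^{2T}\sum_{t<\gamma\le t+H}|\beta-\tfrac14|\,dt\le H\sum_{T<\gamma\le4T}|\beta-\tfrac14|\ll HT\log\log T,
\]
and the second assertion of part (2) follows from Markov's inequality.

The roots of $Q$ are $0$ and $(k-4)/(k-2)$. They are rational, and they are distinct when $k\ne4$. In that case $\nu=2$ and $y_0=1$, so part (3) follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
Take $Q(x)=x(x+d-1)$, and let $P(n)$ be the multiplicity of the eigenvalue $Q(n)$. Then $p=d-1$, $m=\nu=2$, $\alpha=(d-1)/2$, and $\sigma_0=\frac d2-\frac14$. The preceding argument applies unchanged.
\end{proof}

\end{document}
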